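\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cA}{{\cal A}}\newcommand{\cB}{{\cal B}}\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}\newcommand{\cG}{{\cal G}}\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}\newcommand{\cM}{{\cal M}}\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}\newcommand{\cQ}{{\cal Q}}\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}\newcommand{\cT}{{\cal T}}\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}\newcommand{\cW}{{\cal W}}\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\on}{\operatorname}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\A}{{\mathbb A}}\newcommand{\Gm}{{\mathbb G}_m}\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GL}{\on{GL}}\newcommand{\Hom}{\on{Hom}}\newcommand{\Ext}{\on{Ext}}
\newcommand{\HOM}{{{\cal H}om}}\newcommand{\Sym}{\on{Sym}}\newcommand{\Pic}{\on{Pic}}
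\newcommand{\RG}{\on{R\Gamma}}\newcommand{\Res}{\on{Res}}\newcommand{\Mat}{\on{Mat}}
\newcommand{\tr}{\on{tr}}\newcommand{\Fr}{\on{Fr}}\newcommand{\rk}{\on{rk}}
\newcommand{\add}{\on{add}}\renewcommand{\div}{\on{div}}
\newcommand{\one}{\mathbf 1}\newcommand{\iso}{\;\widetilde\to\;}
\newcommand{\pnt}[2]{\par\medskip\noindent #1\ \ {\it #2}\par\nopagebreak\smallskip\noindent}
\newtheorem*{MLTh}{Main Local Theorem}
\newtheorem{Th}{Theorem}\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Pp}{Proposition}\newtheorem{Lm}{Lemma}\newtheorem{Cor}{Corollary}
\theoremstyle{remark}\newtheorem{Rem}{Remark}
\theoremstyle{definition}\newtheorem{Def}{Definition}

\begin{document}
\title{Local geometrised Rankin--Selberg method for $\GL(n)$:\\ the ramified factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Lysenko computed the Rankin--Selberg convolution of Laumon's complexes attached to two unramified local systems on a curve. We extend his theorem to ramified local systems with quasi-unipotent local monodromy. Let $E$ be tame of rank at most $n$, and let $E'$ have any rank and possibly wild ramification. We attach to them complexes on the stack of rank $n$ parabolic bundles with a section, and show that their convolution is a symmetric power of the middle extension $j_*(E\otimes E')$. It therefore yields the complete L-function, ramified Euler factors included. When $E$ is also wild, we compute the convolution and determine exactly when it is complete.
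\end{abstract}

\subsection{General introduction}

Let $X$ be a smooth projective geometrically connected curve over $\Fq$. Laumon \cite{La} attached to a local system $E$ on $X$ complexes $\cK^d_E$, $d\ge0$, on stacks $\cM_d$ of rank $n$ bundles with a section. Lysenko's Main Local Theorem \cite{Ly1} identifies the convolution of $\cK^d_E$ and $\cK^d_{E'}$ with the sheaf $(E\otimes E')^{(d)}$ on the symmetric power $X^{(d)}$, provided one of the two ranks is at most $n$. Taking traces of Frobenius, one recovers $L(E\otimes E',v)$. Both local systems are unramified there.

Suppose now that $E$ and $E'$ are only defined on an open subset $j:U\hookrightarrow X$. The Euler factor at $x\notin U$ is governed by the inertia invariants $(E_x\otimes E'_x)^{I_x}$. This space can be much larger than $E_x^{I_x}\otimes (E'_x)^{I_x}$: for two unipotent Jordan blocks of size $n$ the dimensions are $n$ and $1$. Laumon's construction applied to $j_*E$ and $j_*E'$ only sees the smaller space (Remark~\ref{Rem_level}), just as newforms only give the so-called formal L-factor \cite{Jo}. So a level structure is needed.

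We show that for a tame $E$ of rank at most $n$ a parahoric level suffices. The level is read off from the invariant factors of the local monodromy of $E$. At this level we define complexes $\cK^d_E$ and $\bar\cK^d_{E'}$, for every $E'$, and establish a canonical isomorphism
\begin{equation}\label{global}
\RG_c(\cM_d,\ \cK^d_E\otimes\bar\cK^d_{E'})\iso
\RG\bigl(X^{(d)},\,(j_*(E\otimes E'))^{(d)}\bigr)(d)[2d].
\end{equation}
When the level is defined over $\Fq$, this gives
$$
\sum_{d\ge0}v^d\sum_{y\in\cM_d(\Fq)}\frac{\tr(\Fr,(\cK^d_E\otimes\bar\cK^d_{E'})_y)}{\#\on{Aut}y}
=\prod_{x\in X}\det\bigl(1-(v/q)^{\deg x}\Fr_x,\ (E_x\otimes E'_x)^{I_x}\bigr)^{-1},
$$
with no factor omitted. As in \cite{Ly1}, the actual theorem is an isomorphism of sheaves on $X^{(d)}$. For $U=X$ it is the Main Local Theorem of \cite{Ly1}.

The theorem also covers a wild $E$. One would like (\ref{global}) to hold for every pair, and we do not obtain this. We prove that the convolution is complete if the wild parts of $E_x^*$ and $E'_x$ have no common constituent at any $x$. We also prove that otherwise it is incomplete at every level considered here (Corollary~\ref{Cor_sharp}). Deeper levels are not treated.

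The closest earlier construction is due to Heinloth \cite{H}. He introduced parabolic coherent sheaves and Laumon's sheaf for $E$ with indecomposable unipotent monodromy, and compared it with the Whittaker function of the Steinberg representation. Our definitions extend his. For functions, Karameris \cite{Kar} studies the parahoric vectors of generic Iwahori-spherical representations and obtains test vectors for Rankin--Selberg integrals at compatible parahorics. We do not compare our trace functions with these vectors, and we do not discuss the descent of $\cK^d_E$. The geometric method has been developed further in \cite{Ly2,Ly3,Liu}. To our knowledge, it has not produced the Euler factor at a point where both local systems ramify.

The proof in \cite{Ly1} uses the geometric Casselman--Shalika formula and the smallness of the Springer map, and the latter fails for parabolic sheaves \cite{H}. We use neither. Since the question is local, we may replace $E$ by a sum of Kloosterman sheaves. Their Laumon sheaves are explicit Fourier transforms on a cyclic quiver, and this lets us remove the summands one at a time. The unfolding (Theorem~\ref{Th_A}) is Lysenko's argument. Computing a Hecke operator by allowing torsion comes from \cite{La,FGV}, and moving it across the pairing is Gaitsgory's idea in \cite[6.6]{Ly1}.

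\subsection{Conventions and notation}

0.2.1. From now on $k$ is an algebraically closed field of characteristic $p>0$, $\ell\ne p$, and $X$ is a smooth projective connected curve over $k$ of any genus. We fix a finite set $S\subset X$ with complement $j:U\hookrightarrow X$. A {\it local system} on $U$ is a smooth $\Qlb$-sheaf with quasi-unipotent local monodromy. By Grothendieck's theorem the last condition is automatic for sheaves defined over a finite field. We write $E_x$ for the representation of the inertia group $I_x$, and $E_x=E_x^t\oplus E_x^w$ for its decomposition into a tame and a totally wild part.

For a sheaf $F$ on $X$, $F^{(d)}$ is the sheaf of $S_d$-invariants in the direct image of $F^{\boxtimes d}$ on $X^{(d)}$. Let $U^{(d)}_\circ\subset X^{(d)}$ be the locus of reduced divisors on $U$. If $E$ is a local system, then $(j_*E)^{(d)}$ is the underived direct image of its restriction to $U^{(d)}_\circ$. After the shift $[d]$ it is also the middle extension of this restriction.

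\medskip\noindent
0.2.2. We use the six operations on stacks \cite{LO}. Complexes are constructible and bounded above. Generalized affine fibrations are as in \cite[0.2.1]{Ly1}; for such a map $f$ one has $f_!\Qlb\approx\Qlb$, where $\approx$ means isomorphic up to shift and Tate twist. A complex is {\it built from} given complexes if it lies in the triangulated subcategory they generate.

Fix a nontrivial character $\psi$ of ${\mathbb F}_p$. We write $\psi(f)$ and $\chi(f)$ for the pull-backs by a function $f$ of the Artin--Schreier sheaf and of a Kummer sheaf $\chi$. Similarly, $A(T)$ is the pull-back of $A$ by the map classifying a family $T$. To {\it integrate} is to take the direct image with compact support. The integral of $\psi(f)$ over an affine space vanishes if $f$ is a nonconstant affine function.

\section{Parabolic Laumon sheaves}

\pnt{1.1}{Level data}
A {\it level datum} of rank $n$ at $x$ consists of an integer $r\ge1$, a partition $\nu=(\nu_0\ge\ldots\ge\nu_{m-1}>0)$ of $n$ with $\nu_0\le r$, and Kummer sheaves $\chi_0,\ldots,\chi_{r-1}$ of finite order. We view the $\chi_a$ also as characters of $I_x$. Let $J_e$ be the tame representation with semisimplification $\chi_0\oplus\ldots\oplus\chi_{e-1}$ and one Jordan block for each distinct character. Put
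$$M_x=J_{\nu_0}\oplus\ldots\oplus J_{\nu_{m-1}}.$$
Every tame quasi-unipotent representation of dimension $n$ has this form. Indeed, let $f_0,f_1,\ldots$, with $f_{l+1}\mid f_l$, be the invariant factors of a generator of tame inertia. Take $\nu_l=\deg f_l$ and $r=\nu_0$, and order the roots of $f_0$ so that the first $\nu_l$ of them are the roots of $f_l$.

Fix a level datum of rank $n$ at each $x\in S$. For $x\notin S$ we put $r=1$, $\nu=(1,\ldots,1)$ and $\chi_0=1$, so that $M_x$ is trivial.

\pnt{1.2}{Parabolic sheaves}
Let $\cX$ be obtained from $X$ by extracting an $r_x$-th root of each $x\in S$. Coherent sheaves on $\cX$ are the parabolic sheaves of \cite{H}. They satisfy $\Ext^2=0$ and Serre duality $\Ext^1(F,G)^*=\Hom(G,F\otimes\omega)$, where
$$\omega=\Omega(S)\bigl(-\textstyle\sum_{x\in S}x/r_x\bigr).$$
For a given $x$, let $F^a$ be the direct image of $F(-ax/r)$ on $X$. There are natural maps $u_a:F^{a+1}\to F^a$ for $0\le a<r$. The lines
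$$\lambda_{x,a}(F)=\det\RG(X,\on{Cone}u_a)$$
are multiplicative in exact sequences.

Let $\cT_d$ be the stack of torsion sheaves $T$ on $\cX$ such that all $T^a$ have length $d$. The $T^a$ then have a common divisor, which defines $\div:\cT_d\to X^{(d)}$. The line bundle $\lambda_{x,a}$ on $\cT_d$ has the section $\det u_a$. \'Etale locally over $X^{(d)}$, the stack $\cT_d$ is a product of the quiver stacks of 5.1. So it is smooth of dimension zero, and $\cT_d^\circ=\div^{-1}(U^{(d)}_\circ)$ is dense.

\pnt{1.3}{Twisted complexes}
Consider a stack carrying line bundles $\lambda_{x,a}$. A {\it $\chi$-twisted complex} on it is a complex on the torsor of trivializations of these line bundles, equivariant against the $\chi_{x,a}$. We fix the sign so that $\bigotimes\chi_{x,a}(\delta_{x,a})$ is $\chi$-twisted whenever the $\delta_{x,a}$ are invertible sections, viewed as functions on the torsor. Equivalently, one works on the finite gerbe of roots of the $\lambda_{x,a}$, so the usual formalism applies. A trivialization of the line bundles turns twisted complexes into ordinary ones. The tensor product of a $\chi^{-1}$-twisted and a $\chi$-twisted complex is an ordinary complex.

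\begin{Def}
For a local system $E$ on $U$, let $\cL^d_E$ be the middle extension from $\cT^\circ_d$ to $\cT_d$ of the $\chi^{-1}$-twisted local system
$$\div^*E^{(d)}\otimes\textstyle\bigotimes_{x\in S,\,a}\chi_{x,a}^{-1}(\det u_a).$$
Let $\bar\cL^d_E$ be defined in the same way with $\chi$ in place of $\chi^{-1}$.
\end{Def}

\section{Main results}

2.1\ \ For $x\in S$ let $b_{x,1}<\ldots<b_{x,n}$ be the integers
\begin{equation}\label{beads}
lr+a,\qquad 0\le l<m,\quad 0\le a<\nu_l .
\end{equation}
Define line bundles on $\cX$ by
$$\cA_i=\Omega(S)^{n-i}\bigl(\textstyle\sum_{x\in S}b_{x,i}\,x/r_x\bigr).$$
Since $b_{x,i}<b_{x,i+1}$, there are natural inclusions $c_i:\cA_i\to\cA_{i+1}\otimes\omega$. An {\it $\cA$-flag} is a vector bundle $P$ with a filtration $0=P_0\subset\ldots\subset P_n=P$ and isomorphisms $P_i/P_{i-1}\iso\cA_i$. Let $\mu(P)\in\A^1$ be the sum of the pairings of the $c_i$ with the classes of $P_{i+1}/P_{i-1}$ in $\Ext^1(\cA_{i+1},\cA_i)$.

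Let $\cQ_d$ classify inclusions $P\subset L$ of an $\cA$-flag in a vector bundle with $L/P\in\cT_d$. It is smooth over $\cT_d$, of a constant relative dimension $h$. On $\cQ_d$ we have twisted perverse sheaves
$$
\cF^d_E=\cL^d_E(L/P)\otimes\psi(\mu)[h](\tfrac h2),\qquad
\bar\cF^d_{E'}=\bar\cL^d_{E'}(L/P)\otimes\psi(-\mu)[h](\tfrac h2).
$$
Let $\cM_d$ classify inclusions $\cA_1\hookrightarrow L$, where $L$ is a vector bundle with the same discrete invariants. As $\lambda_{x,a}(P)$ is a constant line, the twist comes from $\cM_d$. We denote by $\cK^d_E$ and $\bar\cK^d_{E'}$ the integrals of $\cF^d_E$ and $\bar\cF^d_{E'}$ along $\cQ_d\to\cM_d$. The product $\cF^d_E\boxtimes\bar\cF^d_{E'}$ is an ordinary complex on the source of the map
$$\pi=\div\times\div:\ \cQ_d\times_{\cM_d}\cQ_d\to X^{(d)}\times_{\Pic^dX}X^{(d)}.$$
Here $\Pic^dX$ is the Picard stack. Let $\Delta$ be the diagonal embedding of $X^{(d)}$ in the target.

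Let $E\odot E'\subset j_*(E\otimes E')$ be the subsheaf that equals $E\otimes E'$ on $U$ and has stalk $(E^t_x\otimes E'^{\,t}_x)^{I_x}$ at $x\in S$.

\begin{MLTh}
Let $E,E'$ be local systems on $U$ with $\rk E\le n$. Assume that $E^t_x$ is isomorphic to a direct summand of $M_x$ for every $x\in S$. Then for each $d\ge0$ there is a canonical isomorphism
$$\pi_!(\cF^d_E\boxtimes\bar\cF^d_{E'})\iso\Delta_*(E\odot E')^{(d)}(d)[2d].$$
In particular, if $E$ is tame, then for every $E'$
\begin{equation}\label{complete}
\pi_!(\cF^d_E\boxtimes\bar\cF^d_{E'})\iso\Delta_*(j_*(E\otimes E'))^{(d)}(d)[2d].
\end{equation}
\end{MLTh}

By 1.1, every $E$ of rank at most $n$ satisfies the assumption for a suitable choice of level data. Taking cohomology in (\ref{complete}) gives (\ref{global}).

\begin{Cor}\label{Cor_sharp}
Let $\rk E\le n$. There exist level data for which {\rm(\ref{complete})} holds for all $d$ if and only if $(E^w_x\otimes E'^{\,w}_x)^{I_x}=0$ for all $x\in S$.
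\end{Cor}

\medskip\noindent
2.2\ \ The proof has two steps. Let $\cZ_d\subset\cQ_d\times_{\cM_d}\cQ_d$ be the closed substack of $P\subset L\supset P'$ for which the two maps $\cA_1\otimes\ldots\otimes\cA_i\to\wedge^iL$ coincide for all $i$. This means that the two flags, with their trivializations, agree generically. The map $\pi$ restricts to $\Delta\circ f$, where $f=\div:\cZ_d\to X^{(d)}$.

Throughout, $A$ denotes a $\chi^{-1}$-twisted and $B$ a $\chi$-twisted complex. For $A$ and $B$ on $\cT_d$, consider
\begin{equation}\label{integrand}
A(L/P)\otimes B(L/P')\otimes\psi(\mu(P)-\mu(P')).
\end{equation}

\begin{Th}\label{Th_A}
The integral of {\rm(\ref{integrand})} along $\pi$ over the complement of $\cZ_d$ vanishes.
\end{Th}

Let $\langle A,B\rangle$ be the integral of (\ref{integrand}) along $f$, shifted by $[2h-2d](h-d)$. It remains to identify $\langle\cL^d_E,\bar\cL^d_{E'}\rangle$ with $(E\odot E')^{(d)}$. This is easy over $U^{(d)}_\circ$, and the essential point is the following.

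\begin{Th}\label{Th_B}
Let $x\in X$, and assume that $E_x$ is isomorphic to a direct summand of $M_x$. On the henselization of $X^{(d)}$ at $dx$, the complex $\langle\cL^d_E,\bar\cL^d_{E'}\rangle[d]$ is perverse and is the middle extension of its restriction to $U^{(d)}_\circ$.
\end{Th}

Theorem~\ref{Th_A} is proved in Sect.~4. Theorem~\ref{Th_B}, the Main Local Theorem and Corollary~\ref{Cor_sharp} are proved in Sect.~6.

\section{Whittaker integrals}

\pnt{3.1}{Relevant configurations}
The pairing $\langle A,B\rangle=\langle A,B\rangle_\cA$ makes sense for any line bundles $\cA_i$ with nonzero maps $c_i$. In this section we allow this generality.

A {\it configuration} is a sequence $\cB=(\cA_i(D_i))$, where the $D_i$ are divisors on $\cX$. It is {\it relevant} if each $c_i$ extends to a regular map $\cB_i\to\cB_{i+1}\otimes\omega$. Let $\cV_\cB$ be the stack of $\cB$-flags. If $\cB$ is relevant, $\mu$ is defined on $\cV_\cB$ as before.

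Let $\cB\subset\cB'$ be two configurations, and put $T_i=\cB'_i/\cB_i$. Let $\cU$ classify filtered inclusions $L\subset L'$ of a $\cB$-flag in a $\cB'$-flag that induce the given inclusions of graded pieces. Let $\cW$ classify filtered sheaves $T$ with graded pieces $T_i$. The lines $\lambda_{x,a}$ are constant on $\cW$. Taking $T=L'/L$, we get maps
$$\eta':\cU\to\cV_{\cB'}\times\cW,\qquad\eta:\cU\to\cV_\cB\times\cW.$$
If both configurations are relevant, $c_i$ induces $\bar c_i:T_i\to T_{i+1}\otimes\omega$. Pairing the $\bar c_i$ with the extension classes then defines a function $\mu(T)$ on $\cW$.

\begin{Lm}\label{Lm_basic}
The maps $\eta$ and $\eta'$ are affine fibrations.

{\rm i)} If $\cB$ is relevant and $\cB'$ is not, then $\mu(L)$ is a nonconstant affine function on each fibre of $\eta'$. This remains true if $\cB'_1$ is replaced by a coherent sheaf containing $\cB_1$ whose quotient by torsion is $\cB'_1$.

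{\rm ii)} If $\cB'$ is relevant and $\cB$ is not, then $\mu(L')$ is a nonconstant affine function on each fibre of $\eta$.

{\rm iii)} If both are relevant, then $\mu(L)=\mu(L')+\epsilon\mu(T)$ for a fixed sign $\epsilon$.
\end{Lm}

\begin{proof}
The fibre of $\eta'$ over $(L',T)$ consists of the filtered maps $L'\to T$ that induce the projections $\cB'_i\to T_i$. We have $\Ext^1(\cB'_s,T_i)=0$ for $s\ge2$. So the fibre is a torsor under the space of maps that lower the filtration, and this space surjects onto $\bigoplus_i\Hom(\cB'_{i+1},T_i)$.

Translation by an element with image $(\sigma_i)$ changes the class of $L_{i+1}/L_{i-1}$, up to sign, by the pull-back of $0\to\cB_i\to\cB'_i\to T_i\to0$ along $\sigma_i|_{\cB_{i+1}}$. Hence $\mu(L)$ changes by a linear form in the $\sigma_i$. By Serre duality its $i$-th component is the image of $c_i$ in $\Ext^1(T_i,\cB'_{i+1}\otimes\omega)$. This is the obstruction to extending $c_i$ to a map $\cB'_i\to\cB'_{i+1}\otimes\omega$. Local freeness of $\cB'_1$ was not used, so i) follows. Passing to dual bundles gives the assertions on $\eta$.

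For iii) we may assume $n=2$. The inclusions $L\subset L'$ are classified by the first hypercohomology of $\HOM(\cB'_2,\cB'_1)\to\HOM(\cB_2,T_1)$, and the three functions are linear on this space. It is spanned by the images of $\Ext^1(\cB'_2,\cB_1)$ and $\Hom(\cB_2,T_1)$. On the first image, $T$ splits and $\mu(L)=\mu(L')$. For $\sigma\in\Hom(\cB_2,T_1)$, the bundle $L'$ splits, and the classes of $L$ and $T$ are the images of $\sigma$ under the two connecting maps. Up to sign, both $\mu(L)$ and $\mu(T)$ are then the sum of the residues of $c_1\sigma$.
\end{proof}

For relevant $\cB\subset\cB'$ and $A$ on $\cT_d$, put
$$W_{\cB'/\cB}(A)=\RG_c\bigl(\cW,\ A(T)\otimes\psi(\epsilon\mu(T))\bigr).$$
This is understood to be zero unless $\bigoplus T_i\in\cT_d$. Let $\cB$ be relevant. By Lemma~\ref{Lm_basic}, the integral of $A(L'/L)\otimes\psi(\mu(L))$ along $\cU\to\cV_{\cB'}$ is
\begin{equation}\label{W}
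\approx W_{\cB'/\cB}(A)\otimes\psi(\mu(L'))\ \text{ if $\cB'$ is relevant},\qquad 0\ \text{ otherwise}.
\end{equation}
For $(P\subset L)\in\cQ_d$, saturating the flag of $P$ makes $L$ a $\cB$-flag for some $\cB\supset\cA$. Only finitely many $\cB$ occur over a given point of $X^{(d)}$, and they stratify the fibre.

\pnt{3.2}{Lowering the rank}
\begin{Lm}\label{Lm_rank}
Let $\cA'=(\cA_{s+1},\ldots,\cA_n)$. Suppose that $W_{\cB/\cA}(A)\ne0$ implies $\cB_i=\cA_i$ for all $i\le s$. Then $\langle A,B\rangle_\cA\iso\langle A,B\rangle_{\cA'}$ canonically, for every $B$.
\end{Lm}

\begin{proof}
Fix $P'\subset L$ and integrate over $P$. By (\ref{W}), only the open part of $\cZ_d$ where $P_s$ is a subbundle of $L$ contributes. There $P_s=P'_s$, and dividing by $P_s$ is a generalized affine fibration over the stack $\cZ_d$ for $\cA'$. Its rank is the difference of the two numbers $h$. The two maps $\cA_{s+1}\to L/P_s$ agree generically, hence everywhere. So the first $s$ terms of $\mu(P)$ and $\mu(P')$ cancel, and (\ref{integrand}) is a pull-back under this fibration.
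\end{proof}

For the $\cA_i$ of 2.1, the $c_i$ are isomorphisms over $U$. A relevant configuration over $D\in U^{(d)}_\circ$ therefore has $0\le D_1\le\ldots\le D_n$ and $\sum D_i=D$, so $D_i=0$ for $i<n$. Lemma~\ref{Lm_rank} reduces us to rank one, where $f$ is an isomorphism over $U^{(d)}_\circ$. Thus, canonically,
\begin{equation}\label{generic}
\langle\cL^d_E,\bar\cL^d_{E'}\rangle\iso(E\otimes E')^{(d)}\quad\text{over }U^{(d)}_\circ .
\end{equation}

\begin{Rem}\label{Rem_level}
If all $r_x=1$ and all $\chi_{x,0}=1$, the same argument for $d=1$ gives $j_*E\otimes j_*E'$ on the whole of $X$. So the assumption relating $E$ to the level cannot be dropped.
\end{Rem}

\pnt{3.3}{Locality}
\begin{Lm}\label{Lm_local}
On the henselization of $X^{(d)}$ at $\sum d_xx$, the complex $\langle\cL^d_E,\bar\cL^d_{E'}\rangle$ is the external product of the corresponding complexes at the points $d_xx$. The factor at $x$ depends only on the restrictions of $\cX$, $\chi$, $(\cA_i,c_i)$, $E$ and $E'$ to the henselization of $X$ at $x$. It does not change if all $\cA_i$ are tensored by one line bundle from $X$.
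\end{Lm}

\begin{proof}
Consider the map $\cZ_d\to\cV_\cA\times X^{(d)}$ that remembers $(P,D)$. The sheaves $L$ and $P'$ lie between $P(-D)$ and $P(D)$, and the flag of $P'$ is induced by that of $P(D)$. So the fibre, together with $L/P$ and $L/P'$, depends only on the filtered sheaf $P(D)/P(-D)$. The same holds for $\mu(P)-\mu(P')$, which is a sum of residues along $D$. It also holds for the identification of the twists, which comes from the filtrations on $P/P(-D)$ and $P'/P(-D)$.

These filtered sheaves form the classifying stack of a smooth unipotent group scheme over $X^{(d)}$ with connected fibres. Every complex on this stack comes from $X^{(d)}$. Since $\cV_\cA$ is a generalized affine space, $\langle A,B\rangle$ is computed, up to shift and twist, by fixing $P=\bigoplus\cA_i$. The resulting scheme and integrand depend only on a neighbourhood of $D$, and they factor over disjoint divisors. The same is true of $\cT_d$ and of the middle extensions on it.
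\end{proof}

\section{Proof of Theorem~\ref{Th_A}}

We follow \cite[Sect.~5]{Ly1}. Fix the two divisors, and stratify by the configurations $\cB,\cB'$ of the two saturated flags of $L$. By (\ref{W}) we may assume that both are relevant. We then have to integrate $\psi(\mu-\mu')$ over the part of $\cV_\cB\times_{\cM_d}\cV_{\cB'}$ where the flags differ. The integrand also contains Kummer factors, which compare the two trivializations of each $\lambda_{x,a}(L)$.

For $1\le i<n$, consider the locus where the two flags and the maps from the $\cA_s$ to their graded pieces agree up to step $i$, but not at step $i+1$. Let $L_i$ be the common $i$-th step, and fix $M=L/L_i$ with its two flags. This fixes the Kummer factors and the image under $\pi$.

The function $\mu-\mu'$ now depends only on the class of $L/L_{i-1}$ in $\Ext^1(M,\cB_i)$. It is an affine function of this class. Its linear part is Serre dual to the difference of the two maps
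$$\cB_i\to\cB_{i+1}\otimes\omega\to M\otimes\omega,\qquad
\cB_i=\cB'_i\to\cB'_{i+1}\otimes\omega\to M\otimes\omega .$$
This difference is nonzero on our locus, so the integral vanishes. \qed

\section{Around Kloosterman sheaves}

\pnt{5.1}{The model}
In this section and in 6.1--6.2 we take $k=\bar{\mathbb F}_p$, $X={\mathbb P}^1$ with coordinate $t$, and $S=\{0\}$. All torsion sheaves and divisors are supported on $\A^1$, and local systems are given on $\Gm$. A pure sheaf is one that has a pure model over a finite field.

Put $z^r=t$. Over $\A^1$, parabolic sheaves are $\ZZ/r$-graded $k[z]$-modules, with $z$ of degree $-1$. A torsion sheaf is a representation $u_a:V_{a+1}\to V_a$ of the cyclic quiver, and $t$ acts on $V_0$ by $u_0\cdots u_{r-1}$. Write $\cT_\gamma$ for the stack of representations of dimension vector $\gamma$, and $\one=(1,\ldots,1)$. Then
$$\cT_d=\cT_{d\one}=[\Mat_d^r/\GL(d)^r],$$
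and the twist is trivialized on $\Mat_d^r$. Call $\gamma$ {\it proper} if $0\le\gamma\le\one$ and $\gamma\ne0,\one$.

Trivialize $\Omega(S)$ by $dt/t$ and $\omega$ by $z\,dt/t$. A configuration is then a sequence of graded fractional ideals, $\cA_i=z^{-b_i}k[z]$, and $c_i$ is multiplication by $z^{-1}$. Let $z^{-b_i(\cB)}$ generate $\cB_i$ near $0$. Relevance means that the $b_i(\cB)$ increase strictly and that $D_1\le\ldots\le D_n$ on $\Gm$. If $\cB\subset\cB'$ and $\bigoplus\cB'_i/\cB_i\in\cT_d$, then
\begin{equation}\label{residues}
\text{the $b_i(\cB)$ and the $b_i(\cB')$ have the same multiset of residues mod }r.
\end{equation}
Indeed, the multiplicity of the residue $a$ is the length of the cokernel of $u_a$ on $\bigoplus\cB_i$, respectively on $\bigoplus\cB'_i$.

The stack of exact sequences $0\to T'\to T\to T''\to0$ has a proper map ${\mathfrak p}$ that remembers $T$, and a generalized affine fibration ${\mathfrak q}$ that remembers $(T',T'')$. Put
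$$A*A'={\mathfrak p}_!{\mathfrak q}^*(A\boxtimes A'),\qquad\Res={\mathfrak q}_!{\mathfrak p}^*.$$
A convolution of pure complexes is pure, hence a sum of shifted irreducible perverse sheaves \cite{BBD,Sun}. Comparing restrictions to $\cT^\circ_d$, we obtain for pure local systems:
\begin{align}
&\cL^d_E\ \text{ is a direct summand of }\ (\cL^1_E)^{*d},\label{sum1}\\
&\cL^d_{E_1\oplus\ldots\oplus E_s}\ \text{ is a direct summand of }\
\textstyle\bigoplus_{d_1+\ldots+d_s=d}\cL^{d_1}_{E_1}*\ldots*\cL^{d_s}_{E_s}.\label{sum2}
\end{align}
The same holds for $\bar\cL$.

\pnt{5.2}{The Fourier transform of $\cL^d_{K_e}$}
For $1\le e\le r$, let $K_e$ be the integral of $\psi(\sum y_a)\otimes\bigotimes_{a<e}\chi_a(y_a)[e-1]$ along the product map $\Gm^e\to\Gm$. By \cite[4.1.1, 7.4.1]{K1}, it is a local system of rank $e$, pure of weight $e-1$, with local monodromy $J_e$ at $0$.

We need the following formula of Zelingher \cite[Theorems 1.1, 2.1]{Z}; the second of these theorems is joint with Carmon. If $g\in\GL(d,\Fq)$ has distinct eigenvalues, with divisor $D$, then
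\begin{equation}\label{Zel}
\sum_{g_0\cdots g_{e-1}=g}\ \prod_{a<e}\psi(\tr g_a)\chi_a(\det g_a)
=(-1)^{(e-1)d}q^{(e-1)\binom d2}\tr(\Fr,(K_e^{(d)})_D).
\end{equation}
The left side does not depend on the order of the factors $g_a$.

Let $\xi_a:V_a\to V_{a+1}$ be the variable dual to $u_a$ under the trace.

\begin{Pp}\label{Pp_Fourier}
On $\Mat_d^r$, the sheaf $\cL^d_{K_e}$ is, up to shift, the Fourier transform in $\xi_0,\ldots,\xi_{e-1}$ of a perverse sheaf $\cN$ supported on
\begin{equation}\label{Y}
\xi_{e-1}\cdots\xi_0=u_e\cdots u_{r-1}\qquad\text{in }\Hom(V_0,V_e).
\end{equation}
For $e=r$ the right side is the identity.
\end{Pp}

\begin{proof}
The solutions of (\ref{Y}) in invertible matrices form a smooth irreducible variety. Let $\cN$ be the middle extension from it of the rank one local system
$$\textstyle\bigotimes_{a<e}\chi_a(\det\xi_a)\otimes\bigotimes_{a\ge e}\chi_a^{-1}(\det u_a).$$
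Its Fourier transform is an irreducible perverse sheaf, equivariant under $\GL(d)^r$ with the same twist as $\cL^d_{K_e}$.

We compute its trace function at a point where all $u_a$ are invertible. By equivariance we may take $u_a=1$ for $a<r-1$ and $u_{r-1}=g$. Equation (\ref{Y}) forces all $\xi_a$ to be invertible. Up to the sign due to the shift, the trace is $\chi_{r-1}^{-1}(\det g)$ times the left side of (\ref{Zel}). (For $e=r$, take $g\xi_{r-1}$ as the last variable.) This holds over all finite extensions of the field of definition. By (\ref{Zel}) and Chebotarev's theorem, the Fourier transform agrees geometrically with $\cL^d_{K_e}$ on a dense open set, up to shift. Being irreducible, it is the middle extension from that set.
\end{proof}

\pnt{5.3}{The support of the Whittaker integrals}
\begin{Lm}\label{Lm_column}
Suppose $W_{\cB'/\cB}(\cL^d_{K_e})\ne0$. Then for $1\le i\le n-e$ we have $D'_i\le D_{i+e}$ on $\Gm$, and
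$$r\lfloor b_i(\cB')/r\rfloor+e\le b_{i+e}(\cB).$$
\end{Lm}

\begin{proof}
Let $V=\bigoplus_iT_i$, with its filtration and its quiver structure $u^0$. Then $\cW$ is the quotient by a unipotent group of the affine space of all $u=u^0+w$, where $w$ has degree $-1$ and lowers the filtration. Serre duality for torsion modules is the trace pairing, so $\mu(T)=\pm\tr(\bar cw)$ with $\bar c=\sum\bar c_i$.

Insert Proposition~\ref{Pp_Fourier} and integrate over $w_0,\ldots,w_{e-1}$ first. The result is zero unless (\ref{Y}) has a solution in which each $\xi_a$ is $\pm\bar c$ plus a map preserving the filtration. For such $\xi$, the component $T_i\to T_{i+e}$ of the left side of (\ref{Y}) is $\pm\bar c^{\,e}$. The right side preserves the filtration, so this component vanishes. Thus $z^{-e}$ maps the degree zero part of $\cB'_i$ into $\cB_{i+e}$, which is the assertion.
\end{proof}

Say that the index $i$ has {\it height} $l$ if $b_i=lr+a$ in (\ref{beads}). Fix integers $d_0,\ldots,d_{m-1}\ge0$. Let $A_m$ be the unit for convolution, and put
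$$A_l=A_{l+1}*\cL^{d_l}_{K_{\nu_l}}\qquad(0\le l<m).$$
So the smallest Kloosterman sheaves are applied first.

\begin{Pp}\label{Pp_support}
If $W_{\cB'/\cA}(A_l)\ne0$, then $\cB'_i=\cA_i$ for all $i$ of height less than $l$.
\end{Pp}

\begin{proof}
We use descending induction on $l$, the case $l=m$ being clear. Put $e=\nu_l$. Fix a $\cB'$-flag $L'$, write $W_{\cB'/\cA}(A_l)$ as an integral over chains $P\subset L\subset L'$, and apply (\ref{W}) twice. We find a relevant $\cB$ with
$$W_{\cB/\cA}(A_{l+1})\ne0,\qquad W_{\cB'/\cB}(\cL^{d_l}_{K_e})\ne0 .$$
By induction, $\cB_i=\cA_i$ in heights at most $l$. Write $b'_i=b_i(\cB')$.

Let $i$ have height $l'<l$. There are $\nu_{l'+1}\ge e$ indices of height $l'+1$. So $i+e$ is an index of height at most $l$, and $b_{i+e}\le(l'+1)r+e-1$. Lemma~\ref{Lm_column} shows that $\cB'_i=\cA_i$ on $\Gm$ and
\begin{equation}\label{stay}
l'r\le b_i\le b'_i<(l'+1)r .
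\end{equation}

For an integer $b$ with residue $\bar b\in\{0,\ldots,r-1\}$, put $\varphi(b)=\max(\bar b-e+1,0)$. In heights less than $l$ we have $\varphi(b'_i)\ge\varphi(b_i)$ by (\ref{stay}). In the other heights the same inequality holds, because $\varphi(b_i)=0$ there. By (\ref{residues}) the two sums over $i$ are equal, so $\varphi(b'_i)=\varphi(b_i)$ for all $i$.

The last index $i$ of height $l'<l$ has $\bar b_i=\nu_{l'}-1\ge e-1$. Hence $b'_i=b_i$ for this index. The $b_i$ of height $l'$ are consecutive, while the $b'_i\ge b_i$ increase strictly. So $b'_i=b_i$ for all indices of height $l'$.
\end{proof}

Write $\langle A,B\rangle_\nu$ for the pairing attached to the partition $\nu$, with $r$ and $\chi$ fixed. Proposition~\ref{Pp_support} and Lemma~\ref{Lm_rank} give, for every $B$,
\begin{equation}\label{drop}
\langle A_l,B\rangle_\nu\iso\langle A_l,B\rangle_{(\nu_l,\ldots,\nu_{m-1})}.
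\end{equation}
Here we use that subtracting $lr$ from all $b_i$ tensors the $\cA_i$ by a line bundle from $X$.

\pnt{5.4}{Degree one}
Put $C=\cL^1_{K_r}$, and let $H\subset\Gm^r$ be the kernel of the product map. By the proof of Proposition~\ref{Pp_Fourier}, $C$ is, up to shift, the Fourier transform of the sheaf $\bigotimes\chi_a(\xi_a)$ on the closed subvariety $H\subset\A^r$.

\begin{Lm}\label{Lm_cusp}
If $\gamma$ is proper, then $\Res C=0$ on $\cT_\gamma\times\cT_{\one-\gamma}$.
\end{Lm}

\begin{proof}
The extensions are parametrized by the $u_a$ with $\gamma_a=1$ and $\gamma_{a+1}=0$, and there is at least one such $a$. Integration over $u_a$ imposes $\xi_a=0$, and this hyperplane does not meet $H$.
\end{proof}

For a local system $E'$ on $\Gm$, put $G=\div_!(C\otimes\bar\cL^1_{E'})$.

\begin{Pp}\label{Pp_one}
{\rm i)} We have $G\approx G_0\otimes\RG_c(B\Gm,\Qlb)$ for a subsheaf $G_0\subset j_*(K_r\otimes E')$ that equals $K_r\otimes E'$ on $\Gm$.

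{\rm ii)} If $E'$ is totally wild at $0$, then $\bar\cL^1_{E'}$ and $\cL^1_{E'}$ vanish over $0$.

{\rm iii)} Let $E'$ be pure. After replacing $E'$ by any multiplicative translate outside a finite set of translation parameters, $G_0=j_*(K_r\otimes E')$.
\end{Pp}

\begin{proof}
i) We have $\cT_1=[\A^r/H]\times B\Gm$. Let $\cP$ be the perverse pull-back of $\bar\cL^1_{E'}$ to $\A^r$. It is $H$-equivariant against $\bigotimes\chi_a$. So $C\otimes\cP$ is, up to shift, the integral of $\cP\otimes\psi(\sum u_a)$ along $\A^r\to[\A^r/H]$. This gives the formula for $G$, with
$$G_0[1]=t_!\bigl(\cP\otimes\psi(\textstyle\sum u_a)\bigr),\qquad t=u_0\cdots u_{r-1}:\A^r\to\A^1 .$$
Over $\Gm$ we get $G_0=K_r\otimes E'$ by the definition of $K_r$.

The fibre $t=0$ is a union of $H$-orbits $\Gm^s$ with $s<r$. On such an orbit, the cohomology sheaves of the middle extension $\cP$ lie in degrees $<-s$. By equivariance they are sums of Kummer sheaves. The integral over $\Gm^s$ of a Kummer sheaf times $\psi(\sum u_a)$ lies in degree $s$. So the stalk of $G_0[1]$ at $0$ lies in negative degrees. On the other hand, $t$ is affine, so $G_0[1]$ lies in perverse degrees $\ge0$. Hence $G_0$ is a sheaf with no sections supported at $0$.

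ii) We use induction on $r$, for arbitrary characters; this covers $\cL^1_{E'}$ as well. For $r>1$, the locus $u_a\ne0$ is the stack $\cT_1$ for $r-1$, with $\chi_a$ omitted. So $\cP$ vanishes on $t=0$ away from the origin. Its stalk at the origin is then the stalk of $G_0[1]$ at $0$. This is zero by i), since $K_r\otimes E'$ has no inertia invariants.

iii) Normalize $E'$ to have weight zero, so that $\cP$ has weight $r$. By equivariance, the Fourier transform of $\cP$ is smooth wherever $\prod\xi_a$ avoids a certain finite set. After a general translation of $E'$, it is smooth near $(1,\ldots,1)$. The Fourier transform preserves purity, so $\on{H}^1_c(\A^1,G_0)$ is then pure of weight $r$.

The quotient $j_*(K_r\otimes E')/G_0$ is supported at $0$ and has weights at most $r-1$. It embeds in $\on{H}^1_c(\A^1,G_0)$, because $j_*(K_r\otimes E')$ has no sections with compact support. So it is zero.
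\end{proof}

\section{Proof of Theorem~\ref{Th_B} and of the Main Local Theorem}

\pnt{6.1}{Removing one factor $C$}
Put $\cS^d=(\bar\cL^1_{E'})^{*d}$. For $B$ on $\cT_d$, we define two complexes on $\cT_{d-1}\times\A^1$. To get $\partial B$, take $\Res B$ on $\cT_{d-1}\times\cT_1$, tensor it with $C$ on the factor $\cT_1$, and integrate along $\div:\cT_1\to\A^1$. To get $\partial'B$, do the same with $\Res B$ on $\cT_1\times\cT_{d-1}$.

\begin{Lm}\label{Lm_der}
The complexes $\partial\cS^d$ and $\partial'\cS^d$ are built from $\cS^{d-1}\boxtimes G$.
\end{Lm}

\begin{proof}
This is the usual Mackey argument, as in \cite{Lu}. The complex $\partial(B_1*B_2)$ is an integral over torsion sheaves $T$ with two subsheaves. One, $T_1$, comes from the convolution. The other, $T'$, has quotient $R\in\cT_1$. Stratify by the dimension vector $\gamma$ of the image $R_1$ of $T_1$ in $R$.

The two subsheaves cut $T$ into four subquotients. On a stratum, remember these and the four extensions $T_1$, $T/T_1$, $T'$, $R$ between them. This forgets one block of the matrices $u_a$, and is a generalized affine fibration. On its target, the extension of $R/R_1$ by $R_1$ varies freely and enters the integrand only through $C(R)$. By Lemma~\ref{Lm_cusp}, the proper $\gamma$ contribute nothing.

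The strata $\gamma=0$ and $\gamma=\one$ give $B_1*\partial B_2$ and $(\partial B_1)*B_2$, up to shift. As $\partial\cS^1=G$, we conclude by induction on $d$. For $\partial'$ one argues in the same way, with $R$ a subsheaf and $R_1=R\cap T_1$.
\end{proof}

Let $\add:(\A^1)^{(d-1)}\times\A^1\to(\A^1)^{(d)}$ be the addition of divisors.

\begin{Pp}\label{Pp_Hecke}
Let $d\ge1$ and assume that $\nu_0=\ldots=\nu_d=r$. For any $A$ on $\cT_{d-1}$, the complex $\langle A*C,\cS^d\rangle_\nu$ is built from $\add_*(\langle A,\cS^{d-1}\rangle_\nu\boxtimes G)$.
\end{Pp}

\begin{proof}
Put $B=\cS^d$. Let $\tilde\cZ$ classify diagrams
$$P\subset L\subset F\supset P',\qquad L/P\in\cT_{d-1},\quad F/L\in\cT_1,\quad F/P'\in\cT_d .$$
Here $P,P'$ are $\cA$-flags, $L$ is a vector bundle, and $F$ is a coherent sheaf that may have torsion. We require that the two flags with their trivializations agree generically, and that the two maps $\cA_1\to F$ are equal. These are closed conditions, as in \cite[6.2]{Ly1}, and $\tilde\cZ$ is of finite type. Let $I$ be the integral of
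$$A(L/P)\otimes C(F/L)\otimes B(F/P')\otimes\psi(\mu(P)-\mu(P'))$$
along the map $\div(F/P)=\div(F/P')$ to $(\A^1)^{(d)}$. We compute $I$ in two ways. The twists are identified by multiplicativity of the $\lambda_a$. They do not affect integration over affine spaces, where invertible functions are constant.

\smallskip\noindent{\bf Step 1}.
Stratify by the dimension vector $\gamma$ of $P'/N$, where $N=L\cap P'$. A point of a stratum consists of $P\subset L\supset N\subset P'$, a sheaf $R\in\cT_{\one-\gamma}$, and an extension $F$ of $R$ by the push-out $L+P'$. Dividing by $N$ gives a pair of extensions
$$0\to P'/N\to F/L\to R\to0,\qquad 0\to L/N\to F/P'\to R\to0 .$$
Since $\Ext^2(R,N)=0$, passing from $F$ to this pair is a generalized affine fibration. So integration over $F$ produces
$$\Res C(P'/N,R)\otimes\Res B(L/N,R).$$
For proper $\gamma$ this is zero by Lemma~\ref{Lm_cusp}. For $\gamma=0$ we get $\add_*\langle A,\partial B\rangle$ up to shift, where $\A^1$ is a parameter in the pairing.

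Let $\gamma=\one$. Then $F/L=P'/N$ and $F/P'=L/N$. The generic flag makes $N$ a $\cB$-flag with $\cB\subsetneq\cA$. We have $\cB_1=\cA_1$, because the two maps $\cA_1\to F$ are equal.

We claim that $\cB$ is not relevant. Otherwise $0=D_1\le\ldots\le D_n\le0$ on $\Gm$. At $0$, the $b_i(\cB)\le b_i$ would be distinct nonnegative integers with the same residues as the $b_i$, by (\ref{residues}). But the set (\ref{beads}) consists of the smallest nonnegative integers in each residue class. So $\cB=\cA$, a contradiction.

Now fix $P\subset L\supset N$ and integrate over $P'$. By Lemma~\ref{Lm_basic}\,ii) the result is zero. Thus
$$I\approx\add_*\langle A,\partial B\rangle .$$

\smallskip\noindent{\bf Step 2}.
Stratify instead by the dimension vector $\gamma$ of the torsion subsheaf $R\subset F$. As $R$ embeds in $F/L$, we have $\gamma\le\one$. The stratum $\gamma=0$ gives $\langle A*C,B\rangle$ up to shift.

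Let $\gamma\ne0$, and put $M=F/R$. It is a $\cB$-flag for some $\cB\supset\cA$. Suppose that $\cB_1\ne\cA_1$. By the assumption on $\nu$, the map $c_i$ is an isomorphism for $i<r(d+1)$. If $\cB$ were relevant, we would have $\cB_i\ne\cA_i$ for all $i\le r(d+1)$. This is impossible, since $\dim_k M/P\le rd$. Fix $P\subset L\subset F$, and filter $F$ by the preimages of the flag of $M$. The second assertion of Lemma~\ref{Lm_basic}\,i) then shows that the integral over $P'$ vanishes.

So we may assume that $\cA_1$ is a subbundle of $M$. Fix $P\subset L\subset M\supset P'$ and $R$. The remaining datum is an extension $F/\cA_1$ of $M/\cA_1$ by $R$, with splittings over $L/\cA_1$ and over $P'/\cA_1$. Equivalently, it is a pair of extensions
$$0\to R\to F/L\to M/L\to0,\qquad 0\to R\to F/P'\to M/P'\to0$$
with an isomorphism of their pull-backs to $M/\cA_1$. Since $M/\cA_1$ is a vector bundle, such isomorphisms exist and form a torsor under $\Hom(M/\cA_1,R)$. So integration over $F$ produces
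$$\Res C(R,M/L)\otimes\Res B(R,M/P').$$
For proper $\gamma$ this is zero. For $\gamma=\one$ we have $M=L$, and we get $\add_*\langle A,\partial'B\rangle$ up to shift. Indeed, the omitted locus $\cB_1\ne\cA_1$ contributes nothing to this pairing either.

\smallskip
The two steps show that $\langle A*C,B\rangle$ is built from $\add_*\langle A,\partial B\rangle$ and $\add_*\langle A,\partial'B\rangle$. It remains to apply Lemma~\ref{Lm_der}.
\end{proof}

\pnt{6.2}{Induction on the invariant factors}
Let $\cD$ be the class of complexes on the schemes $(\A^1)^{(d)}$ such that every irreducible constituent of every perverse cohomology sheaf has full support. It is closed under shifts, cones and direct summands. It is also closed under $\add_*(\,\cdot\boxtimes\cdot\,)$. Indeed, $\add$ is finite and generically \'etale, so it takes the middle extension of a semisimple local system to a sheaf of the same kind.

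Let $E'$ be pure. Translate it so that the conclusion of Proposition~\ref{Pp_one}\,iii) holds for each of the data $(r';\chi_0,\ldots,\chi_{r'-1})$ with $r'\le r$. A pure local system is geometrically semisimple, so each of the corresponding complexes $G$ lies in $\cD$.

\begin{Pp}\label{Pp_D}
For $d=d_0+\ldots+d_{m-1}$ we have $\langle A_0,\cS^d\rangle_\nu\in\cD$.
\end{Pp}

\begin{proof}
We use induction on the number $m$ of parts. For $m=0$ we have $d=0$, and there is nothing to prove.

First we reduce to the case $r=\nu_0$. On the bundles that occur in $\cZ_d$, the cokernel of $u_a$ has length $\#\{l\mid\nu_l>a\}$. So $u_a$ is invertible for $\nu_0\le a<r$. The parabolic sheaves with this property form a full abelian subcategory closed under extensions. It is equivalent to the category of parabolic sheaves with $\nu_0$ in place of $r$.

This equivalence preserves the $\cA_i$. It preserves $\mu$ as well, since on both sides the direct image of $\HOM(\cA_{i+1},\cA_i)$ on $X$ is $\Omega$. It identifies the new $\cT_d$ with the open substack of the old one where $\det u_a\ne0$ for $a\ge\nu_0$. These sections trivialize the extra twists. Restriction to this open substack preserves Laumon's sheaves. It commutes with convolution, because $\det u_a$ is multiplicative. So the pairing is unchanged, and we may assume $r=\nu_0$.

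Let $\nu^+$ be obtained by putting $d+1$ parts equal to $r$ in front of $\nu$, and let $\nu^-=(\nu_1,\ldots,\nu_{m-1})$. Formula (\ref{drop}), applied to $\nu^+$, gives
$$\langle A_0,\cS^d\rangle_{\nu^+}\iso\langle A_0,\cS^d\rangle_\nu,\qquad
\langle A_1,\cS^{d-d_0}\rangle_{\nu^+}\iso\langle A_1,\cS^{d-d_0}\rangle_{\nu^-}.$$
The last complex lies in $\cD$ by induction. Applying Proposition~\ref{Pp_Hecke} $d_0$ times, we get
$$\langle A_1*C^{*d_0},\cS^d\rangle_{\nu^+}\in\cD .$$
By (\ref{sum1}), $A_0=A_1*\cL^{d_0}_{K_r}$ is a direct summand of $A_1*C^{*d_0}$. This completes the induction.
\end{proof}

\pnt{6.3}{Proof of Theorem~\ref{Th_B}}
By Lemma~\ref{Lm_local} we may replace $(X,x)$ by $({\mathbb P}^1,0)$, and $E,E'$ by any local systems on $\Gm$ with the same monodromy at $0$. For $x\notin S$ we use the trivial level datum of 1.1.

A quasi-unipotent representation of $I_x$ is a sum of representations $\rho\otimes J$, where $\rho$ has finite image and $J$ is a unipotent Jordan block. By \cite[1.4.1]{K2}, $\rho$ extends to a local system on $\Gm$ with finite monodromy. The block $J$ extends to a Kloosterman sheaf. These sheaves are defined over a finitely generated ${\mathbb F}_p$-algebra. By specialization to a general closed point \cite[6.1]{BBD}, we may assume that $k=\bar{\mathbb F}_p$ and that $E'$ is pure. Rescaling the local coordinate translates $E'$, so we may also assume that $E'$ is as in 6.2.

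Put $K=\bigoplus_lK_{\nu_l}$. Its monodromy at $0$ is $M_x$. So, over the henselization at $d\cdot0$, the sheaf $\cL^d_E$ is a direct summand of $\cL^d_K$, and it suffices to treat $E=K$.

By (\ref{sum1}) and (\ref{sum2}), $\langle\cL^d_K,\bar\cL^d_{E'}\rangle$ is a direct summand of a sum of complexes $\langle A_0,\cS^d\rangle_\nu$. It lies in $\cD$ by Proposition~\ref{Pp_D}. By (\ref{generic}), only its $d$-th perverse cohomology sheaf is generically nonzero, so all the others vanish. The remaining one has no constituent with proper support. Hence it is a middle extension. \qed

\pnt{6.4}{End of the proof of the Main Local Theorem}
Put $\cG=\langle\cL^d_E,\bar\cL^d_{E'}\rangle$. By Theorem~\ref{Th_A}, we have to show that $\cG=(E\odot E')^{(d)}$.

We first work at a point $dx$. As in 6.3, pass to a model $E=E^t\oplus E^w$ on $\Gm$, with pure summands extending $E^t_x$ and $E^w_x$. Then
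$$\cL^d_E=\cL^d_{E^t}\oplus\cR,$$
where $\cR$ is the middle extension of the summands of $E^{(d)}$ that involve $E^w$. As in (\ref{sum1}) and (\ref{sum2}), $\cR$ is a direct summand of a sum of convolutions, each with a factor $\cL^1_{E^w}$. By Proposition~\ref{Pp_one}\,ii), $\cR$ vanishes over $d\cdot0$.

Theorem~\ref{Th_B} applies to $E^t$; for $x\notin S$ this uses $\rk E\le n$. Together with (\ref{generic}), it shows that near $dx$ the complex $\cG$ is the sum of $(j_*(E^t\otimes E'))^{(d)}$ and a complex with zero stalk at $dx$.

By Lemma~\ref{Lm_local}, all stalks of $\cG$ therefore lie in degree zero, so $\cG$ is a sheaf. By adjunction, (\ref{generic}) extends to a canonical map
$$\cG\to(j_*(E\otimes E'))^{(d)}.$$
On the stalk at $\sum d_xx$ it is the inclusion
$$\textstyle\bigotimes_x\Sym^{d_x}\bigl((E^t_x\otimes E'_x)^{I_x}\bigr)\hookrightarrow
\bigotimes_x\Sym^{d_x}\bigl((E_x\otimes E'_x)^{I_x}\bigr).$$
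Since $(E^t_x\otimes E'^{\,w}_x)^{I_x}=0$, the map identifies $\cG$ with $(E\odot E')^{(d)}$. \qed

\begin{proof}[Proof of Corollary~\ref{Cor_sharp}]
The quotient of $j_*(E\otimes E')$ by $E\odot E'$ has stalks $(E^w_x\otimes E'^{\,w}_x)^{I_x}$. If these vanish, choose the level data as in 1.1 and apply the Main Local Theorem.

Conversely, take any level data and $d=1$. By Lemma~\ref{Lm_local}, formula (\ref{generic}) and Proposition~\ref{Pp_one}\,ii), the complex $\langle\cL^1_E,\bar\cL^1_{E'}\rangle$ has the direct summand $j_!(E^w\otimes E')$ near $x$. If (\ref{complete}) holds, this summand is a middle extension. This forces $(E^w_x\otimes E'^{\,w}_x)^{I_x}=0$.
\end{proof}

\end{document}
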